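\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\zg}{\mathring{g}}
\newcommand{\zn}{\mathring{\nabla}}
\newcommand{\zd}{\mathring{d}}
\newcommand{\bn}{\bar{\nabla}}
\newcommand{\pt}{\partial}
\newcommand{\lp}{\langle}
\newcommand{\rp}{\rangle}
\newcommand{\ep}{\varepsilon}
\newcommand{\Ha}{\mathcal{H}^{n-1}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\newcommand{\Rk}{\medskip\noindent{\em Remark.} }
\newcommand{\Def}{\medskip\noindent{\em Definition.} }

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}

\begin{document}

\title{\sc Stability of the Positive Mass Theorem for Spaces with Asymptotic SUSY Compactification}
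\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dai proved that a spin manifold of nonnegative scalar curvature asymptotic to $\R^k\times X$, with $X$ compact, simply connected and carrying a parallel spinor, has nonnegative mass, and that only the product has mass zero. We prove the corresponding stability theorem. If the mass is small, then after an excision of locally small boundary area the manifold embeds almost isometrically in $\R^k\times X$ and nearly fills it. All errors are bounded by a power of the mass, with constants depending only on $k$ and $X$.
\end{abstract}

The positive mass theorem of Schoen--Yau \cite{SY1} and Witten \cite{Wi} singles out Euclidean space as the only asymptotically flat manifold with nonnegative scalar curvature and zero mass. Dai \cite{D} extended it to the vacua of string theory, in which Euclidean space is multiplied by a compact manifold of special holonomy.

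The setting is as follows. Let $(X,g_X)$ be a closed connected spin manifold of positive dimension with a nonzero parallel spinor and with $b_1(X)=0$. Let $k\ge3$ and $n=k+\dim X$. A {\em space with asymptotic SUSY compactification} is a complete connected spin manifold $(M^n,g)$ which, outside a compact set, is identified as a spin manifold with $(\R^k\setminus\mbox{ball})\times X$, and on which
\begin{equation}\label{decay}
g=\zg+h,\qquad \zg=g_{\R^k}+g_X,\qquad \zn^jh=O(r^{-\tau-j})\quad(j=0,1,2)
\end{equation}
for some $\tau>\frac{k-2}2$. Here $r=|x|$ and $x$ is the coordinate on $\R^k$. If $X$ is simply connected, the condition on the spin structure is automatic. The mass is
\[
m(g)=\lim_{r\to\infty}\frac1{4\omega_k\vol(X)}\int_{S_r\times X}\big(\zn^bh_{ab}-\zn_a\tr h\big)\nu^a ,
\]
where $\omega_k$ is the volume of the unit sphere in $\R^k$ and $\nu$ is the outer normal.

\begin{theo}[Dai]\label{dai}
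If $X$ is simply connected and the scalar curvature $R$ of $g$ is nonnegative, then $m(g)\ge0$, with equality only for $M=\R^k\times X$.
\end{theo}

Positivity and rigidity were later obtained for other fibres by Minerbe \cite{Mi}, Chen--Liu--Shi--Zhu \cite{CLSZ} and Dai--Sun \cite{DSu}. These results do not describe $M$ when the mass is small but positive. For asymptotically flat manifolds, Huisken and Ilmanen \cite{HI} conjectured that small mass forces closeness to Euclidean space once a region of small boundary area is removed. This was proved by Dong--Song \cite{DS} in dimension three and by Wang--Zhang \cite{WZ} in all dimensions. We know of no earlier result of this kind in the presence of a compact fibre.

Write $\zd$ for the distance of $\zg$, and $d_\Omega$ for the length metric of an open set $\Omega$. We prove the following quantitative form of the equality case of Theorem \ref{dai}.

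\begin{theo}\label{main}
There are $C,\gamma,\delta_0>0$, depending only on $k$ and $(X,g_X)$, with the following property. Let $(M,g)$ be a space with asymptotic SUSY compactification with $R\ge0$ and $m(g)<\delta$, where $0<\delta\le\delta_0$. Then there are a connected open set $\Omega\subset M$ with compact complement, a smooth map $u:M\to\R^k$, and an embedding $\Psi=(u,\Psi_X):\Omega\to\R^k\times X$, equal to the identity near infinity, such that
\begin{itemize}
\item[\rm(i)] $|\Psi^*\zg-g|\le C\delta^\gamma$ at every point of $\Omega$;
\item[\rm(ii)] for every unit ball $B\subset\R^k$,
\[
\Ha\big(\pt\Omega\cap u^{-1}(B)\big)+\vol\big((B\times X)\setminus\Psi(\Omega)\big)\le C\delta^\gamma ;
\]
\item[\rm(iii)] $\big|d_\Omega(p,q)-\zd(\Psi p,\Psi q)\big|\le C\delta^\gamma\big(1+\zd(\Psi p,\Psi q)\big)$ for all $p,q\in\Omega$.
\end{itemize}
\end{theo}

\begin{coro}\label{cor}
Let $(M_j,g_j)$ be such spaces, with the same $k$ and $X$, with $R\ge0$ and $m(g_j)\to0$. Let $\Omega_j$ be the sets given by Theorem \ref{main} for a sequence $\delta_j\to0$. For any base points $p_j\in\Omega_j$, a subsequence of $(\Omega_j,d_{\Omega_j},\vol,p_j)$ converges to $\R^k\times X$ in the pointed measured Gromov--Hausdorff sense.
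\end{coro}

\Rk The constants do not depend on the topology of $M$, on $\tau$, or on the constants in (\ref{decay}). The only curvature assumption is $R\ge0$. In particular, although $g_X$ may have a noncompact moduli space of Ricci-flat deformations, small mass keeps the fibre close to $g_X$ itself over all of $\R^k$.

\Rk Some excision is unavoidable. The area bound in (ii) is uniform but local. Unlike \cite{DS} and \cite{WZ}, we do not bound the total area of $\pt\Omega$. See Section 6.

\medskip
The Euclidean directions are handled by graphs of prescribed mean curvature. Minimal graphs and the conformal Laplacian are the tools of Wang--Zhang \cite{WZ} in the asymptotically flat case, and the curvature identity and barriers that we use go back to the work of Schoen--Yau on Jang's equation \cite{SY2}. The excision follows the plan of Dong--Song \cite{DS}.

The new difficulty is the fibre. It has no affine functions and no parallel frame, and all that we know about it is located arbitrarily far out in the end. We encode $X$ in finitely many spinor fields and carry them in from infinity along almost parallel vector fields, adding a small viscosity $D^2$. Comparing a Sobolev flow with a heat flow is an idea from Ambrosio--Trevisan \cite{AT}. For functions it relies on gradient estimates such as those given by a lower Ricci bound. For spinors we show that $R\ge0$ is enough.

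\section{Parallel spinors}

By a theorem of M. Wang \cite{Wa}, simply connected manifolds with holonomy $SU(m)$, $Sp(m)$, $G_2$ or $Spin(7)$ have parallel spinors, so they and their products are admissible as $X$. A parallel spinor makes $X$ Ricci-flat. Since $b_1(X)=0$, Bochner's theorem shows that $X$ has no Killing fields, and its isometry group is finite.

Fix an orthonormal basis of eigenfunctions for the sum of sufficiently many eigenspaces of the Laplacian of $X$, and multiply it by a small constant. This gives an embedding
\[
G=(G_1,\dots,G_J):X\to\R^J,\qquad \Delta G_a=-\lambda_aG_a,\qquad |G_a|\le1,\quad|\nabla G_a|\le1 .
\]
The isometries of $X$ act on $\R^J$ by orthogonal matrices, and $G$ is equivariant.

From now on $(M,g)$ is as in Theorem \ref{main} and $\delta_0$ is small. We may assume $\tau\le k-2$. The letters $C,\gamma$ denote positive constants depending only on $k$ and $X$, and {\em $\ep$ denotes any quantity of the form $C\delta^\gamma$}. They may change from one occurrence to the next. The constants $C'$ and those in $O(\cdot)$ may depend on $M$. Inner products of spinors are real parts of Hermitian products.

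The Lichnerowicz formula $D^2=\nabla^*\nabla+R/4$ (see \cite{LM}) gives
\begin{equation}\label{lich}
\|\nabla\phi\|_{L^2}\le\|D\phi\|_{L^2}\qquad\mbox{for spinors }\phi\in W^{1,2}.
\end{equation}
Since $k\ge3$, Hardy's inequality on radial lines gives, for large $L$,
\begin{equation}\label{endhardy}
\int_{r\ge L}r^{-2}\varphi^2\le C\int_{r\ge L}|\nabla\varphi|^2\qquad\mbox{for }\varphi\in C_c^\infty(M).
\end{equation}
We use Witten's argument in the following form, which needs no sign condition on the curvature.

\begin{lem}\label{witten}
Let $\bar g$ be a metric on $M$ which, outside a compact set, is the product of a constant metric on $\R^k$ with $g_X$. Put $\mathcal Q(\varphi)=\int(4|\bn\varphi|^2+\bar R\varphi^2)\,d\!\vol_{\bar g}$. Then $\inf\{\mathcal Q(\varphi):\varphi-1\in C_c^\infty\}\le0$.
\end{lem}

\begin{proof}
If $\mathcal Q(\varphi)<0$ for some $\varphi\in C_c^\infty$, then $\mathcal Q(1+t\varphi)\to-\infty$. So assume $\mathcal Q\ge0$ on $W^{1,2}$. An $L^2$ harmonic spinor $\phi$ of $\bar g$ lies in $W^{1,2}$ and satisfies the refined Kato inequality $|\bn|\phi||^2\le\frac{n-1}n|\bn\phi|^2$. Hence
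\[
0=\int|\bn\phi|^2+\frac{\bar R}4|\phi|^2\ge\frac1n\int|\bn\phi|^2+\frac14\mathcal Q(|\phi|),
\]
so $\phi$ is parallel and therefore zero. Thus $\bar D(C_c^\infty)$ is dense in $L^2$. It follows that there are spinors $\psi$, parallel and of unit length near infinity, with $\|\bar D\psi\|_{L^2}$ arbitrarily small. They satisfy $\mathcal Q(|\psi|)\le4\|\bar D\psi\|_{L^2}^2$, and it remains to smooth $|\psi|$.
\end{proof}

\section{Proof of Theorem \ref{main}}

We reduce the theorem to two propositions. The first provides the Euclidean coordinates and is proved in Section 3. Its estimate (\ref{hess}) plays the role that the mass inequality of \cite{BKKS} plays in \cite{DS}.

\begin{prop}\label{base}
There are smooth maps $u:M\to\R^k$ and $\eta:M\to[0,1]$, with $u=x$ and $\eta=1$ outside a compact set, such that the matrix $\lp\nabla u_i,\nabla u_j\rp$ has eigenvalues in $[0.9,1.1]$ on the support of $\eta$, and
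\begin{equation}\label{hess}
\int_M|\nabla\eta|^2+\eta^2|\nabla^2u|^2\le C\delta .
\end{equation}
Put $U(x,\rho)=u^{-1}(B_\rho(x))$. For $x\in\R^k$, $\rho\ge1$, and any bounded locally Lipschitz function $\varphi=O(r^{-\tau})$,
\begin{gather}
\int_{U(x,\rho)}\eta^2\varphi^2\le C\rho^2\Big(\int_M\eta^2|\nabla\varphi|^2+\delta\sup\varphi^2\Big),\label{hardy}\\
\Big|\int_{U(x,\rho)}\eta^2-\vol(B_\rho\times X)\Big|\le C\rho^k\delta^{1/2}.\label{volume}
\end{gather}
\end{prop}

The vector fields $P_i=\eta\nabla u_i$ are bounded, and (\ref{hess}) and (\ref{hardy}) give
\begin{equation}\label{ortho}
\int_M|\nabla P_i|^2\le C\delta,\qquad
\int_{U(x,\rho)}\eta^2\Big((1-\eta)^2+\big|\lp P_i,\nabla u_j\rp-\delta_{ij}\big|^2\Big)\le C\rho^2\delta .
\end{equation}

For $f:M\to\R^J$, let $j(f)$ be the pair consisting of $f$ and the Gram matrix of the gradients of the $k+J$ components of $(u,f)$. Let $\mathcal J$ be the compact set of values taken by the same expression for $(x,G)$ on $\R^k\times X$.

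\Def Given smooth $f:M\to\R^J$ and $w:M\to[0,1]$, put
\[
\mu=1-w+w^2\dist(j(f),\mathcal J).
\]
We call $(f,w)$ a {\em fibre coordinate} over a ball $B$ of radius at most $20k$ if, on $u^{-1}(B)$, we have $w\le\eta$, $|f|\le C$, $|\nabla f|\le C$ wherever $w>0$, and
\[
\int_{u^{-1}(B)}|\nabla w|^2+w^2|\nabla^2f|^2\le C,\qquad\int_{u^{-1}(B)}\eta^2\mu\le\ep .
\]
These conditions imply $\int_{u^{-1}(B)}|\nabla\mu|^2\le C$. The second proposition is proved in Sections 4 and 5.

\begin{prop}\label{fibre}
There is a fibre coordinate over every ball of radius $20k$.
\end{prop}

Let $\pi$ be the nearest point projection from a neighbourhood of $G(X)$ to $G(X)\cong X$.

\begin{lem}\label{embed}
Let $B$ be a ball with radius in $[1,10k]$, or all of $\R^k$. Suppose that $(f,w)$ is a fibre coordinate over $B_{3k}(x)$ for every $x\in B$. Then there is an open set $\Omega\subset u^{-1}(B)$ on which $\mu\le\ep$ and $\Psi=(u,\pi\circ f)$ is an embedding with $|\Psi^*\zg-g|\le\ep$. With $O=\Psi(\Omega)$,
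\[
\Ha(\pt\Omega)+\Ha(\pt O)+\vol(O^c)+\int_{\Omega^c}\eta^2\le\ep .
\]
Here we count only the parts lying over $B'$, where $B'=B$ if $B$ is a ball, and $B'$ is any unit ball if $B=\R^k$.
\end{lem}

\begin{proof}
Choose $t$, of the form $C\delta^\gamma$, so that the integrals of $\eta^2\mu$ in the hypothesis are at most $t^4$. Where $\mu\le3t$ we have $\eta\ge1-3t$. So $\{t\le\mu\le3t\}$ has volume at most $Ct^3$ over each $B_{3k}(x)$. For $z\in\Z^k$ within distance $\sqrt k$ of $B$, and $t_z\in(2t,3t)$, put
\begin{equation}\label{cut}
\mu_z=\mu+\frac tk|u-z|^2,\qquad\Omega_0=u^{-1}(B)\cap\bigcup_z\{\mu_z<t_z\}.
\end{equation}
Over $B$ we have $\{\mu<t\}\subset\Omega_0\subset\{\mu<3t\}$, and $\pt\Omega_0$ lies in the union of the sets $\{\mu_z=t_z,\ \mu\ge t\}$. By the coarea formula and Cauchy--Schwarz, we can choose $t_z$ so that each of these has area at most $Ct^{-1}t^{3/2}$. So $\Ha(\pt\Omega_0)\le\ep$ over $B'$. By (\ref{volume}), the volume of $\Omega_0$ over $B'$ is within $\ep$ of $\vol(B'\times X)$.

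At a point where $\mu<4t$, there is $y\in X$ such that $|f-G(y)|\le\ep$ and the linear maps $A=(du,df)$ and $A_0=(dx,dG_y)$ satisfy $|AA^*-A_0A_0^*|\le\ep$. The map $(\mathrm{id},d\pi_{G(y)})$ is a left inverse of $A_0$. Hence $|d\Psi\,d\Psi^*-I|\le\ep$, and $|\Psi^*\zg-g|\le\ep$ because the dimensions agree.

Let $\mathcal N$ be the multiplicity function of $\Psi|_{\Omega_0}$. It is locally constant on $(B\times X)\setminus\Psi(\pt\Omega_0)$, since $u$ is proper. Its mean over $B'\times X$ is within $\ep$ of $1$. Pulling back vector fields by $\Psi$ and applying the divergence theorem shows that its total variation there is at most $C\Ha(\pt\Omega_0)\le\ep$. By the Poincar\'e inequality, $\int_{B'\times X}|\mathcal N-1|\le\ep$. Put
\[
O=\{\mathcal N=1\}\setminus\Psi(\pt\Omega_0),\qquad\Omega=\Omega_0\cap\Psi^{-1}(O).
\]
Then $\vol(O^c)\le\ep$ and $\pt O\subset\Psi(\pt\Omega_0)$. The map $\Psi|_{\Omega_0}$ is injective over the closure of $O$, because two preimages of a point would force $\mathcal N\ge2$ near that point. So $\Ha(\pt\Omega\cap\Omega_0)\le C\Ha(\pt O)$. The bound on $\int_{\Omega^c}\eta^2$ follows from (\ref{volume}).
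\end{proof}

We say that two points {\em see each other} in $O$ if they are joined by a minimal geodesic of $\zg$ contained in $O$.

\begin{lem}\label{see}
Let $B$ be a ball of radius at most $10k$, and let $O\subset B\times X$ be open, with $\vol(O^c)+\Ha(\pt O)\le\ep$ in $B\times X$. Then the pairs in $(B\times X)^2$ that do not see each other in $O$ have measure at most $\ep$.
\end{lem}

\begin{proof}
Since $\zg$ is Ricci-flat, the segment inequality \cite[Theorem 2.11]{CC} gives
\[
\int_{(B\times X)^2}\Big(\int_{[p,q]}\varphi\Big)\,dp\,dq\le C\int_{\R^k\times X}\varphi\qquad\mbox{for }\varphi\ge0,
\]
where $[p,q]\subset B\times X$ is a minimal geodesic. Cover $\pt O$ by balls $B_i$ of radii $s_i\le1$ with $\sum s_i^{n-1}\le\ep$, and take $\varphi=\sum s_i^{-1}1_{2B_i}$. Then $\int\varphi\le\ep$. A geodesic which starts in $O\setminus\bigcup2B_i$ and leaves $O$ has $\int_{[p,q]}\varphi\ge1$. The remaining starting points have measure at most $\ep$.
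\end{proof}

\begin{lem}\label{transition}
If $(f,w)$ and $(f',w')$ are fibre coordinates over $B_{13k}(x)$, there is an isometry $\iota$ of $X$ with $\int_{U(x,10k)}\eta^2|f'-\iota f|\le\ep$.
\end{lem}

\begin{proof}
Let $\Psi,\Omega$ and $\Psi',\Omega'$ be given by Lemma \ref{embed} over $B_{10k}(x)$. Lemma \ref{see} applies to the images of $\Omega\cap\Omega'$ under both embeddings. Hence
\begin{equation}\label{pairs}
\big|\zd(\Psi p,\Psi q)-\zd(\Psi'p,\Psi'q)\big|\le\ep
\end{equation}
for all pairs in $\Omega\cap\Omega'$ outside an exceptional set of measure at most $\theta=C\delta^\gamma$. Let $S$ be the set of $p$ whose exceptional partners have measure at most $\sqrt\theta$. Its complement in $\Omega\cap\Omega'$ has measure at most $\sqrt\theta$. Any $p,q\in S$ have a common non-exceptional partner whose image under $\Psi$ is within $\ep$ of $\Psi p$. So (\ref{pairs}) holds for all $p,q\in S$. The $\R^k$ components of $\Psi$ and $\Psi'$ agree, and $\pi f(S)$ is $\ep$-dense in $X$. We therefore get a map $T:X\to X$ which distorts distances by at most $\ep$, with $T\pi f$ within $\ep$ of $\pi f'$ on $S$.

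It remains to see that a self-map of $X$ with distortion $\beta$ is within $C\beta$ of an isometry. Otherwise there are maps $T_j$ with distortion $\beta_j$, at uniform distance $s_j$ from the isometry group, with $\beta_j/s_j\to0$. By Arzel\`a--Ascoli $s_j\to0$, and we may assume $T_jy=\exp_y(s_j\xi_j(y))$ with $\sup|\xi_j|=1$. Expanding the squared distance gives
\[
\lp\xi_j(y),\exp_y^{-1}z\rp+\lp\xi_j(z),\exp_z^{-1}y\rp\to0,
\]
uniformly for $y,z$ closer than half the injectivity radius. Let $z$ run over a sufficiently dense finite set, and pass to a subsequence for which these $\xi_j(z)$ converge. Then $\xi_j$ converges uniformly to a nonzero smooth vector field. The limiting identity says that it is a Killing field, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
{\em A global fibre coordinate.} For $z\in\Z^k$ choose a fibre coordinate $(f_z,w_z)$ over $B_{20k}(z)$, taking $(G,1)$ on the end when $|z|$ is very large. Whenever $B_{2k}(z)$ meets $B_{2k}(z')$, Lemma \ref{transition} gives an isometry $\iota_{z'z}$ relating $f_z$ to $f_{z'}$. If $\int\eta^2|\iota f_z-f_z|\le\ep$ over $B_1(z)$, then $\int_X|\iota G-G|\le\ep$ by Lemma \ref{embed}, and $\iota$ is the identity because the isometry group is finite. So the $\iota_{z'z}$ form a cocycle, which is trivial because $\R^k$ is simply connected. After replacing each $f_z$ by some $\iota_zf_z$, all $\iota_{z'z}$ are the identity. Since the exterior of a ball in $\R^k$ is connected, we can keep $f_z=G$ for large $|z|$.

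Let $\{\chi_z\}$ be a periodic partition of unity with $\chi_z$ supported in $B_k(z)$. Let $\tilde\chi_z$ be a cutoff equal to $1$ on $B_k(z)$ and supported in $B_{2k}(z)$. Put
\[
f=\sum_z\chi_z(u)f_z,\qquad w=\eta\prod_z\big(1-\tilde\chi_z(u)(1-w_z)\big).
\]
For $|z-z'|<2k$, let $\xi=f_z-f_{z'}$ and $\omega=w_zw_{z'}\tilde\chi_z(u)$. Then
\[
\int\omega^2|\nabla\xi|^2\le\int\omega|\xi|\big(\omega|\Delta\xi|+2|\nabla\omega||\nabla\xi|\big)\le C\|\omega\xi\|_{L^2}\le\ep .
\]
So the $f_z$ agree to first order on overlaps, up to $\ep$ in $L^2(w^2\,d\!\vol)$. It follows that $(f,w)$ is a fibre coordinate over every ball of radius $3k$. Lemma \ref{embed} with $B=\R^k$ gives an embedding $\Psi$ onto a set $O$, satisfying (i) and (ii). Near infinity $\mu<t$ and $\Psi$ is the identity, so the domain and the image have compact complement.

{\em The length metric.} We now shrink $O$ to obtain (iii). Let $\theta=C\delta^\gamma$ bound the measures in Lemma \ref{see} over all balls of radius $3$, and now put $t=\theta^{1/(16n)}$. Call $p\in O$ good if the points within distance $1$ that it does not see have measure at most $\sqrt\theta$. Over a unit ball, the points that are not good have measure at most $C\sqrt\theta$.

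Take a maximal $t^2$-separated set $\{y_i\}$ in $\R^k\times X$. Choose successively good points $p_i$ within $t^2$ of $y_i$, each seeing all the earlier ones within distance $1$. This is possible because at each step the forbidden set has measure at most $Ct^{-2n}\sqrt\theta=Ct^{6n}$.

Let $\varsigma=\min\{1,d_O(\cdot,\{p_i\})\}$ on $O$. The set $\{\varsigma\ge t\}$ has volume at most $Ct^{6n}$ over each unit ball. Apply the construction (\ref{cut}) to $\varsigma$ in place of $\mu$. It gives an open set $O'$ with $\{\varsigma<t\}\subset O'\subset\{\varsigma<3t\}$, whose complement is compact, and which still satisfies the bounds in (ii).

Let $p\in O'$. Along an almost minimizing path in $O$ from $p$ to $\{p_i\}$, the function $\varsigma$ is bounded by the remaining length, while the quadratic term in (\ref{cut}) has slope at most $Ct$. So the path stays in $O'$, and $p$ is within $3t$ of some $p_i$ for $d_{O'}$. If $\zd(p_i,p_j)\le t$, then $p_i$ and $p_j$ are joined by a minimal geodesic in $\{\varsigma<t\}$. Divide any minimal geodesic of $\zg$ into pieces of length at most $t/2$, and move each division point to a $p_i$ within $2t^2$. This gives
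\[
\zd\le d_{O'}\le(1+Ct)\,\zd+Ct .
\]
The theorem holds with $\Omega=\Psi^{-1}(O')$.
\end{proof}

Corollary \ref{cor} follows at once. By (ii) and (iii), $\Psi$ is a Gromov--Hausdorff approximation on balls of any fixed radius, and by (i) and (ii) it almost preserves the measure. A subsequence is needed only to make $\Psi_X(p_j)$ converge.

\section{Graphs of prescribed mean curvature}

For a function $f$ on $M$ put
\[
N=(1+|\nabla f|^2)^{-1/2},\qquad H=\dv(N\nabla f),\qquad\bar g=g+df^2 .
\]
Bars refer to $\bar g$, the metric of the graph of $f$ in $M\times\R$. Let $A$ and $\nu$ be the second fundamental form and the unit normal of the graph. Then $N\,d\!\vol_{\bar g}=d\!\vol_g$, $|\bn\varphi|\ge N|\nabla\varphi|$, $|\bn f|\le1$, and $|A|\ge N^3|\nabla^2f|$. We have $\bar\Delta f=HN$, and the Gauss and Jacobi equations read
\begin{equation}\label{gauss}
\bar R=R-2\Ric(\nu,\nu)+H^2-|A|^2,\qquad
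\bar\Delta N+\big(|A|^2+\Ric(\nu,\nu)\big)N=-\lp\bn H,\bn f\rp .
\end{equation}

\begin{lem}\label{graph}
Let $f$ be smooth and equal outside a compact set to a linear function $\ell(x)$ with $|d\ell|\le1$. Write $H=N^2q$, and suppose that $\int q^2\varphi^2\le10^{-2}\int|\nabla\varphi|^2$ for all $\varphi\in C_c^\infty(M)$. Then there is a smooth $v:M\to[0,1]$, equal to $1$ outside a compact set, with
\[
\int_M|\nabla v|^2+v^2|\nabla^2f|^2\le C\Big(\delta+\int_Mq^2\Big).
\]
\end{lem}

\begin{proof}
Replace $g$ on the end by $\zg+\chi(r/L)h$, where $\chi=1$ on $[0,1]$, $\chi=0$ on $[2,\infty)$, and $L$ is large. Below, $o(1)$ refers to $L\to\infty$. On $\{r\ge L\}$, both $q$ and $\nabla^2f$ are $O(r^{-1-\tau})$ for either metric, so their $L^2$ norms there are $o(1)$. It therefore suffices to prove the estimate for the new metric. By (\ref{endhardy}), the hypothesis on $q$ holds for it with constant $1/80$.

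The scalar curvature is now nonnegative outside $Z=\{L\le r\le2L\}$, and it is $O(L^{-2-\tau})$ on $Z$. Since $\zg$ is Ricci-flat, the scalar curvature of $\zg+h'$, with $h'=\chi h$, is $\zn^a\zn^bh'_{ab}-\mathring\Delta\tr h'+O(r^{-2-2\tau})$. Hence
\begin{equation}\label{flux}
\int_ZR=-4\omega_k\vol(X)\,m(g)+o(1).
\end{equation}

Lemma \ref{witten} applies to $\bar g$. It gives a smooth function $w$ such that $v_0=Nw$ equals $1$ near infinity and $\mathcal Q(\sqrt N w)\le\delta$. By (\ref{gauss}),
\[
\bar R=R+H^2+|A|^2+2N^{-1}\bar\Delta N+2N^{-1}\lp\bn H,\bn f\rp .
\]
We integrate the last two terms by parts and obtain
\[
\mathcal Q(\sqrt Nw)=\int\Big[4|\bn w|^2+\big(R-H^2+|A|^2+|\bn\log N|^2\big)w^2-4qv_0\lp\bn w,\bn f\rp\Big]d\!\vol_g .
\]
Now $|\nabla v_0|\le|\bn w|+|w||\bn\log N|$ and $H^2w^2\le q^2v_0^2$. Therefore
\begin{equation}\label{Qlow}
\delta\ge\int\tfrac12|\nabla v_0|^2+|A|^2w^2+Rw^2-5q^2v_0^2 .
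\end{equation}
The hypothesis on $q$, applied to $v_0-1$, gives $5\int q^2v_0^2\le10\int q^2+\frac18\int|\nabla v_0|^2$. On $Z$ we have $w^2=(1+|d\ell|^2+O(L^{-\tau}))v_0^2$, and $\int_Z(v_0-1)^2\le CL^2\int|\nabla v_0|^2$ by (\ref{endhardy}). As $2\tau>k-2$, (\ref{flux}) gives $\int Rw^2\ge-C\delta-\frac18\int|\nabla v_0|^2$ for large $L$. So (\ref{Qlow}) yields
\[
\int|\nabla v_0|^2+|A|^2w^2\le C\Big(\delta+\int q^2\Big).
\]
Take $v=\theta_1(v_0)\theta_2(N)$, where $\theta_1,\theta_2$ are smooth cutoffs that vanish on $(-\infty,\frac13]$ and equal $1$ on $[\frac12,\infty)$. Where $N\ge\frac13$ we have $|\nabla N|\le|\nabla^2f|$ and $|v_0||\nabla^2f|\le9|A||w|$, and the lemma follows.
\end{proof}

\begin{prop}\label{solve}
There is $\sigma_0=\sigma_0(n)>0$ with the following property. Let $f_0$ be smooth and equal outside a compact set to a linear function $\ell(x)$ with $|d\ell|\le\sigma_0$. Let $\kappa\ge0$ be smooth and supported in a compact set $E$. Assume one of the following:
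\begin{itemize}
\item[\rm(a)] $\kappa=0$, in which case put $s=0$;
\item[\rm(b)] $\ell=0$, and $s=\sup|f_0|$ satisfies $s^2\int\kappa^2\varphi^2\le10^{-3}\int|\nabla\varphi|^2$ for all $\varphi\in C_c^\infty(M)$.
\end{itemize}
Then there are smooth $f$ and $v:M\to[0,1]$, with $f=\ell$ and $v=1$ outside a compact set, such that
\[
H=N^2\kappa(f-f_0)\ \mbox{ on }E,\qquad\int_M|\nabla v|^2+v^2|\nabla^2f|^2\le C\Big(\delta+s^2\int\kappa^2\Big).
\]
In case {\rm(b)} we also have $|f|\le s$ and $\int_EN|\nabla f|^2\le-\int N^2\kappa(f-f_0)f$.
\end{prop}

\begin{proof}
Write $H=N\mathcal Mf$, where $\mathcal Mf=a^{ij}\nabla_i\nabla_jf$ and $a^{ij}=g^{ij}-N^2\nabla^if\nabla^jf$. Fix a large $r_0$ such that $\{r\ge r_0\}$ misses $E$ and $f_0=\ell$ there. Let $r_1\gg r_0$.

{\em Barriers.} Put $b=((r/r_0)^{2\tau}-1)^{-1/2}$, so that $b'=-\tau b(1+b^2)/r$. Define $\beta>0$ on $[r_0,\infty)$ by $\beta(\infty)=0$ and $\beta'=-b\,\theta(r/r_1)$, where $\theta$ is smooth and positive, $\theta=1$ on $[0,2]$, and $\theta(t)=t^{-2}$ for $t\ge3$. For $r_0<r\le2r_1$ and $r_0$ large, the coefficients $a^{ij}$ of $\ell+\beta$ satisfy
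\[
a(dr,dr)=\frac{|dr|^2+|d\ell\wedge dr|^2}{1+|d\ell-b\,dr|^2}\le\frac{1+C\sigma_0}{1+b^2},\qquad a^{ij}\nabla_i\nabla_jr\ge\frac{k-1-C\sigma_0}r,
\]
with $C=C(n)$, and $|\nabla^2\ell|=O(r^{-1-\tau})\le\sigma_0b/r$. Since $\tau\le k-2$, it follows that
\[
\mathcal M(\ell+\beta)\le\big(\tau-(k-1)+C\sigma_0\big)\,b/r<0
\]
if $\sigma_0$ is small. For $r\ge r_1$, the function $\beta$ is comparable to $r_1^2r^{-1-\tau}$, $N\ge\frac12$ for $\ell+\beta$, and $\mathcal M(\ell+\beta)=O(r^{-1-\tau})$, all uniformly in $r_1$. Choose a smooth nondecreasing $\kappa_1(r)$ which vanishes for $r\le r_1$ and equals a large multiple of $r_1^{-2}$ for $r\ge2r_1$. Then
\[
\mathcal M(\ell+\beta)<N\kappa_1\beta\ \mbox{ for }r>r_0,\qquad\kappa_1\beta\le C'r^{-1-\tau},
\]
with $C'$ independent of $r_1$. The same holds with $-\ell$ in place of $\ell$.

{\em Existence.} We solve
\begin{equation}\label{pmc}
\mathcal Mf=N(\kappa+\kappa_1)\xi,\qquad\xi=f-f_0\to0\ \mbox{ at infinity}.
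\end{equation}
The function $\xi-\beta$ has no positive maximum on $\{r>r_0\}$, and it has no maximum at $r=r_0$ because $\beta'(r_0)=-\infty$. The same is true for $-\xi$. So $|\xi|\le\beta$ on $\{r\ge r_0\}$, and the maximum principle bounds $f$ on the rest of $M$.

For the gradient we argue as in \cite{K}. By (\ref{gauss}) and (\ref{pmc}),
\[
\bar\Delta\log(1/N)\ge|\bn\log N|^2-C'|\bn\log N|-C',\qquad|\bar\Delta\xi|+|\bn\xi|\le C' .
\]
At a maximum of $\log(1/N)+K\xi$ this gives $K^2|\bn\xi|^2\le C'(1+K)$. On the other hand $|\bn\xi|\ge\lp\bn\xi,\bn f\rp\ge1-N^2-C'N$. Taking $K$ large, we get a lower bound for $N$ at the maximum, and hence everywhere.

So (\ref{pmc}) is uniformly elliptic, and the local $C^{1,\alpha}$ and Schauder estimates \cite{GT} bound the local $C^{2,\alpha}$ norms of $\xi$ by $O(r^{-1-\tau})$. All these bounds are uniform when $f_0$ is replaced by $tf_0$ with $0\le t\le1$. The linearized operator is invertible on the H\"older spaces of functions whose local norms tend to zero at infinity, because its zeroth order coefficient $-N(\kappa+\kappa_1)$ is nonpositive, and is uniformly negative near infinity. The continuity method, starting from $f=0$, solves (\ref{pmc}). In case (b) the maximum principle gives $|f|\le s$, and integrating $fH$ by parts gives the last inequality of the proposition.

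{\em The Hessian estimate.} Cut off $\xi$ at a radius $r_2\gg r_1$, so that $f=\ell$ near infinity. Then $q=\kappa(f-f_0)+q_1$, where $q_1$ is supported in $\{r\ge r_1\}$ and $q_1=O(r^{-1-\tau})$. The constant here is independent of $r_1$ on $\{r\le r_2\}$, and independent of $r_2$ on $\{r\ge r_2\}$. Taking first $r_1$ and then $r_2$ large, we make $\int q_1^2$ and $\sup r|q_1|$ as small as we wish. By (\ref{endhardy}), Lemma \ref{graph} applies.
\end{proof}

\begin{proof}[Proof of Proposition \ref{base}]
Apply case (a) with $\ell=\sigma_0x_i$ to get $f_i$ and $v_i$. Put $u_i=f_i/\sigma_0$ and $\eta=\theta(\lp\nabla u_i,\nabla u_j\rp)\prod v_i$, where $\theta$ is a cutoff on symmetric matrices, equal to $1$ near the identity and supported where the eigenvalues lie in $(0.9,1.1)$. This gives (\ref{hess}).

For (\ref{hardy}), put $s^2=\rho^2+|u-x|^2$ and $Y=s^{-2}\sum(u_i-x_i)\nabla u_i$, where $x$ is the fixed centre. On the support of $\eta$,
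\[
|Y|\le Cs^{-1},\qquad\dv Y\ge(0.9k-2.2)s^{-2}-Cs^{-1}|\nabla^2u|,
\]
and $0.9k-2.2\ge\frac12$ because $k\ge3$. Integrate $\dv(\eta^2\varphi^2Y)$ over $M$. There is no contribution from infinity, as $2\tau>k-2$. Cauchy--Schwarz and (\ref{hess}) give $\int s^{-2}\eta^2\varphi^2\le C\int\eta^2|\nabla\varphi|^2+C\delta\sup\varphi^2$.

For (\ref{volume}), let $\varrho$ be the density of $u_*(\eta^2d\!\vol)$. It is smooth and equals $\vol(X)+O(r^{-\tau})$ at infinity. If $Y_i$ is the horizontal lift of $\pt_i$ under $u$, then $\pt_i\varrho$ is the density of $u_*(\dv(\eta^2Y_i)\,d\!\vol)$, and $|\dv(\eta^2Y_i)|\le C\eta(|\nabla\eta|+\eta|\nabla^2u|)$. Cauchy--Schwarz on the fibres of $u$ gives $\int_{\R^k}|\nabla\sqrt\varrho|^2\le C\delta$. By Hardy's inequality in $\R^k$,
\[
\int_{B_\rho(x)}\big(\sqrt\varrho-\sqrt{\vol X}\big)^2\le C\rho^2\delta,
\]
and (\ref{volume}) follows.
\end{proof}

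\section{Transport of spinors from infinity}

Let $\psi_0$ be a unit parallel spinor on $\R^k\times X$. The tuple $\Phi_0=(\psi_0,\ G_a\psi_0,\ \nabla G_a\cdot\psi_0)_{a\le J}$ satisfies $D\Phi_0=\Lambda\Phi_0$, where $\Lambda$ is the constant matrix
\[
\Lambda(\psi,\phi_a,\phi'_a)=(0,\phi_a',\lambda_a\phi_a).
\]
Call a tuple $\Phi=(\psi,\phi_a,\phi_a')$ of smooth spinors on $M$ {\em admissible} if each of its components $\Phi_\alpha$ has length at most $1$. Let $Q(\Phi)$ be the list of all the functions $\lp\Phi_\alpha,\Phi_\beta\rp$ and $\lp\Phi_\alpha,P_i\cdot\Phi_\beta\rp$. The same list for $\Phi_0$, with $P_i=\pt_i$, is a function on $X$ which has $G$ among its components. Its image $\mathcal X$ is therefore an embedded copy of $X$. Fix a smooth function $\Xi\ge0$ comparable on bounded sets to $\dist(\cdot,\mathcal X)^2$. Fix $x_0\in\R^k$ and put
\[
e(\Phi)=|D\Phi-\Lambda\Phi|^2+\Xi(Q(\Phi)),\qquad
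\mathcal E(\rho)=\inf_{\Phi\ \mathrm{admissible}}\ \rho^{-k}\int_{U(x_0,\rho)}\eta^2e(\Phi).
\]
Taking $\Phi=0$ shows that $\mathcal E(\rho)\le C$ for $\rho\ge1$.

\begin{prop}\label{transport}
For every $\rho\ge1$ we have $\mathcal E(\rho)\le C(\delta\rho^{2-k})^{1/12}$.
\end{prop}

This follows by iterating the next lemma.

\begin{lem}\label{step}
Let $L\ge8$ and $\rho\ge1$, and suppose that $T=(\delta L^2\rho^{2-k})^{1/12}\le1$. Then $\mathcal E(\rho)\le C_1(\mathcal E(L\rho)+T)$, where $C_1$ depends only on $k$ and $X$.
\end{lem}

\begin{proof}
In this proof, integrals and $L^2$ norms use the measure $\rho^{-k}d\!\vol$, double integrals are over $M\times[0,2T]$, and no constant $C$ depends on $L$. Put $E=\mathcal E(L\rho)+T\le C$. Averaging over centres in $B_{L\rho/2}(x_0)$, we find a point $x_1$ in this ball and an admissible $\Phi^*$ with
\[
\int_{U(x_1,4\rho)}\eta^2e(\Phi^*)\le8^kE .
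\]

{\em Step 1: the flow.} Let $x(t)$ move at constant velocity from $x_1$ to $x_0$ during $[0,T]$ and stay at $x_0$ during $[T,2T]$. Put $V=\sum\dot x_iP_i$. By (\ref{hess}) and (\ref{ortho}),
\begin{equation}\label{drift}
|V|\le\frac{CL\rho}T,\qquad\|\nabla\eta\|+\|\nabla P_i\|\le\frac{CT^6}{L\rho},\qquad\|\nabla V\|\le CT^5 .
\end{equation}
Let $\chi=\chi_0((u-x_1)/\rho)$, where the cutoff $\chi_0$ equals $1$ on $B_3$ and is supported in $B_4$. With $\mathcal L=\pt_t+\nabla_V+D^2$, solve
\[
\mathcal L\Phi=0,\quad\Phi(0)=\eta\chi\Phi^*;\qquad\mathcal L\Theta=0,\quad\Theta(0)=\eta\nabla\chi\cdot\Phi^* .
\]
The initial data are smooth and compactly supported, $g$ satisfies (\ref{decay}), and $V$ and $\nabla V$ are bounded. So the solutions exist, are smooth in space, and remain in $W^{2,2}\cap W^{1,\infty}$. This justifies the integrations by parts below.

Since $R\ge0$, the squared length of each component is a subsolution of $\pt_t+V-\Delta$. Hence $\Phi$ stays admissible and $|\Theta|\le C$. We have $\|\Phi(0)\|\le C$ by (\ref{volume}), and
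\[
\frac d{dt}\|\Phi\|^2+2\|D\Phi\|^2=\int|\Phi|^2\dv V\le CT^5\|\Phi\| .
\]
The same holds for $\Theta$. Put $\zeta=D\Phi-\Lambda\Phi-\Theta$. Using (\ref{lich}) we get
\begin{equation}\label{energy}
\|\Phi\|+\|\Theta\|\le C,\qquad\iint|\nabla\Phi|^2+|\zeta|^2\le C .
\end{equation}

{\em Step 2: the Dirac equation persists.} We claim that
\begin{equation}\label{claim}
\iint|\zeta|^2\le CTE .
\end{equation}
Initially $\zeta=\eta\chi(D\Phi^*-\Lambda\Phi^*)+\chi\nabla\eta\cdot\Phi^*$, so $\|\zeta(0)\|^2\le CE$. The evolution of $\zeta$ is
\[
\mathcal L\zeta=[\nabla_V,D]\Phi=-\tfrac12\Ric(V)\cdot\Phi-\sum e_i\cdot\nabla_{\nabla_{e_i}V}\Phi .
\]
We have no bound on the Ricci curvature, but $\Ric(V)_i=\nabla_j\nabla_iV^j-\nabla_i\nabla_jV^j$ is a divergence. So
\begin{equation}\label{zeta}
\mathcal L\zeta=a+\nabla^*b,\qquad|a|\le C|\nabla V||\nabla\Phi|,\qquad|b|\le C|\nabla V| .
\end{equation}
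The term $a$ is small only in $L^1$, so we use a bounded test function, as in \cite{BG}. Define $\vartheta$ by $\vartheta''(s)=(1+s^2)^{-3/4}$ and $\vartheta(0)=\vartheta'(0)=0$. Put
\[
K=T^{-4},\qquad\Gamma(\zeta)=K^2\vartheta(|\zeta|/K),\qquad y=(1+|\zeta|^2)^{1/2}.
\]
Then $|\Gamma'|\le CK$ and $y^{-3/2}\le\Gamma''\le1$. Also $\Gamma\le\min(|\zeta|^2,CK|\zeta|)$, and $|\zeta|^2\le C\Gamma$ where $|\zeta|\le K$. Pair (\ref{zeta}) with $\Gamma'(\zeta)$. The scalar curvature term has the favourable sign, and $\lp b,\Gamma''\nabla\zeta\rp\le\frac12|b|^2+\frac12\Gamma''(\nabla\zeta,\nabla\zeta)$. Hence
\[
\frac d{dt}\int\Gamma(\zeta)+\frac12\int y^{-3/2}|\nabla\zeta|^2\le CK\|\nabla V\|\big(\|\zeta\|+\|\nabla\Phi\|\big)+C\|\nabla V\|^2 .
\]
By (\ref{drift}) and (\ref{energy}), the time integral of the right side is at most $CT$. So
\begin{equation}\label{Gamma}
\sup_t\int\Gamma(\zeta)+\iint y^{-3/2}|\nabla\zeta|^2\le CE .
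\end{equation}

To control the large values of $\zeta$, we use that $\Phi$ is bounded. Let $I=\iint y^{1/2}|\zeta|^2$ and $\Upsilon=\Lambda\Phi+\Theta$. Substitute $D\Phi-\Upsilon$ for one factor $\zeta$ and integrate by parts:
\begin{align*}
I&\le C\iint|\Phi|\,y^{1/2}|\nabla\zeta|+\iint y^{1/2}|\Upsilon||\zeta|\\
&\le C\Big(\iint y^{-3/2}|\nabla\zeta|^2\Big)^{1/2}\Big(\iint|\Phi|^2y^{5/2}\Big)^{1/2}+I^{1/2}\Big(\iint y^{1/2}|\Upsilon|^2\Big)^{1/2}.
\end{align*}
Here $|\Phi|^2y^{5/2}\le C(|\Phi|^2+y^{1/2}|\zeta|^2)$ and $y^{1/2}|\Upsilon|^2\le C(|\Upsilon|^2+|\zeta|^2)$. By (\ref{energy}) and (\ref{Gamma}) we get $I\le C(1+I)^{1/2}$, so $I\le C$. Therefore
\[
\iint|\zeta|^2\le C\iint\Gamma(\zeta)+K^{-1/2}I\le CTE+CT^2,
\]
which is (\ref{claim}). In particular, by (\ref{lich}), the total dissipation is small:
\begin{equation}\label{diss}
\iint|\nabla\Phi|^2\le\iint|\zeta+\Upsilon|^2\le CT .
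\end{equation}

{\em Step 3: the pointwise relations persist.} Let $\omega=\eta\,\chi_1((u-x(t))/\rho)$, where the cutoff $\chi_1$ equals $1$ on $B_1$ and is supported in $B_2$. Then $\|\omega\|+\|\nabla\omega\|\le C$. Moreover
\[
(\pt_t+V)\omega=\chi_1V(\eta)+\eta\rho^{-1}\sum_{i,j}\dot x_i\,\pt_j\chi_1\big(\lp P_i,\nabla u_j\rp-\delta_{ij}\big)
\]
has norm at most $CT^5$, by (\ref{drift}) and (\ref{ortho}). It follows that
\[
\frac d{dt}\|\omega\Theta\|^2\le CT^5-2\int\lp D\Theta,D(\omega^2\Theta)\rp\le CT^5+C\|\nabla\omega\|^2\le C .
\]
Since $\omega\Theta=0$ at $t=0$, we have $\|\omega\Theta\|^2\le CT$ throughout.

Each entry of $(\pt_t+V)Q(\Phi)$ is a sum of terms $\pm\lp D^2\Phi_\alpha,\Phi_\beta\rp$, $\pm\lp D^2\Phi_\alpha,P_i\cdot\Phi_\beta\rp$ and $\lp\Phi_\alpha,\nabla_VP_i\cdot\Phi_\beta\rp$. We have $\|\nabla_VP_i\|\le CT^5$ by (\ref{drift}). Integrating one factor $D$ by parts gives
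\[
\frac d{dt}\int\omega^2\,\Xi(Q(\Phi))\le CT^5+C\|\nabla\Phi\|\big(\|\nabla\Phi\|+1\big),
\]
and by (\ref{diss}) the time integral of the right side is at most $CT$. At $t=0$ we have $Q(\Phi)=\eta^2Q(\Phi^*)$ on the support of $\omega$, so the initial value is at most $CE+C\int\omega^2(1-\eta)\le CE$, by (\ref{ortho}). Hence $\int\omega^2\Xi(Q(\Phi))\le CE$ throughout.

By (\ref{claim}), there is a time in $[T,2T]$ at which $\|\zeta\|^2\le CE$. At that time $\omega=\eta$ on $U(x_0,\rho)$. Since $D\Phi-\Lambda\Phi=\zeta+\Theta$, we conclude that $\int_{U(x_0,\rho)}\eta^2e(\Phi)\le CE$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{transport}]
Transplant $\Phi_0$ to the end of $M$ by the usual isometric identification of the spinor bundles of $\zg$ and $g$, and cut it off inside. The result is admissible, and $e=O(r^{-2\tau})$ by (\ref{decay}). As $2\tau>1$, this shows that $\mathcal E(\rho)\le C'/\rho$, with $C'$ depending on $M$ and $x_0$.

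Fix $L\ge8$ with $L^{1/12}\ge2C_1$, and assume $\delta L^2\le1$. Since $k\ge3$, iterating Lemma \ref{step} gives
\[
\mathcal E(\rho)\le C_1^j\,\mathcal E(L^j\rho)+C_1(\delta L^2\rho^{2-k})^{1/12}\sum_{i\ge0}2^{-i}.
\]
The first term tends to zero as $j\to\infty$, whatever the value of $C'$.
\end{proof}

\section{Construction of the fibre coordinates}

Fix $x_0$ and put $\rho=20k$ and $U_i=U(x_0,i\rho)$. Let $\chi_i$ be a cutoff on $\R^k$ which equals $1$ on $B_{i\rho}(x_0)$ and is supported in $B_{(i+1)\rho}(x_0)$. Norms are again those of $L^2(d\!\vol)$. For tensors or spinors, $A\approx B$ means $\int_{U_3}\eta^2|A-B|^2\le\ep$. For numbers it means $|A-B|\le\ep$.

By Proposition \ref{transport}, there is an admissible $\Phi=(\psi,\phi_a,\phi_a')$ with $\int_{U_4}\eta^2e(\Phi)\le\ep$. Define functions $F_a$ and vector fields $\alpha_a$, all bounded by $1$, by
\[
F_a=\lp\phi_a,\psi\rp,\qquad\lp\alpha_a,Y\rp=\lp\phi_a',Y\cdot\psi\rp .
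\]

\begin{lem}\label{functions}
We have $\nabla F_a\approx\alpha_a$, $\ \dv\alpha_a\approx-\lambda_aF_a$, and $\lp\alpha_a,\alpha_b\rp\approx\lp\phi_a',\phi_b'\rp$.
\end{lem}

\begin{proof}
We drop the index $a$. The second relation follows from $\dv\alpha=\lp\phi',D\psi\rp-\lp D\phi',\psi\rp$.

Put $\omega=\eta\chi_3(u)$ and $\xi=\phi-F\psi$. Applying (\ref{lich}) to $\omega\Phi$ gives $\|\omega\nabla\Phi\|\le C$. Both $1-|\psi|^2$ and $|\xi|^2$ are polynomials in $Q(\Phi)$ that vanish on $\mathcal X$, so
\begin{equation}\label{alg}
\int_{U_4}\eta^2\big(1-|\psi|^2+|\xi|^2\big)\le\ep .
\end{equation}

By the Lichnerowicz formula,
\[
0\approx\int\lp D\psi,D(\omega^2\psi)\rp=\int\omega^2\Big(|\nabla\psi|^2+\frac R4|\psi|^2\Big)+\frac12\int\lp\nabla\omega^2,\nabla|\psi|^2\rp .
\]
In the last integral, the part containing $\nabla\eta$ is small by (\ref{hess}). The other part equals $\int(1-|\psi|^2)\dv(\eta^2\nabla(\chi_3(u)^2))$, which is small by (\ref{hess}) and (\ref{alg}). So $\|\omega\nabla\psi\|\le\ep$.

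Next,
\[
\int\lp D\phi,D(\omega^2\xi)\rp\approx\int\lp\phi',D(\omega^2\xi)\rp=\int\omega^2\lp D\phi',\xi\rp\approx0 .
\]
Expand the left side by the Lichnerowicz formula. The curvature term is nonnegative, because $\lp\phi,\xi\rp=|\phi|^2-F^2\ge0$. The term containing $\nabla\omega$ is small, by (\ref{hess}) and (\ref{alg}). Hence $\int\omega^2\lp\nabla\phi,\nabla\xi\rp\le\ep$. Now $\nabla\phi=\nabla\xi+dF\otimes\psi+F\nabla\psi$ and $\lp\psi,\xi\rp=F(1-|\psi|^2)$, so
\[
\lp\nabla\phi,\nabla\xi\rp\ge|\nabla\xi|^2+(1-|\psi|^2)|\nabla F|^2-C|\nabla\psi||\nabla\Phi| .
\]
Therefore $\nabla\xi\approx0$ and $(1-|\psi|^2)\nabla F\approx0$. Since $D\xi=D\phi-\nabla F\cdot\psi-FD\psi$, we get $\phi'\approx\nabla F\cdot\psi$. Pairing with $Y\cdot\psi$ gives $\alpha\approx|\psi|^2\nabla F\approx\nabla F$. Finally $\phi_b'\approx\alpha_b\cdot\psi$, so $\lp\alpha_a,\alpha_b\rp=\lp\phi_a',\alpha_b\cdot\psi\rp\approx\lp\phi_a',\phi_b'\rp$.
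\end{proof}

The functions $F_a$ have the right gradients, but no Hessian bound. We correct this with Proposition \ref{solve}(b).

\begin{proof}[Proof of Proposition \ref{fibre}]
Put $\sigma=\delta^{1/2}$ and $\kappa_0=\eta^2\chi_2(u)^2$. Solve $-\Delta p=\sigma\kappa_0(1-p)$ with zero boundary values on an exhaustion of $M$. The solutions lie between $0$ and $1$, have Dirichlet energy at most $\sigma\int\kappa_0\le C\sigma$, and increase to a positive solution $p$ on $M$. By (\ref{hardy}) we have $p\approx0$. Put $\kappa=\kappa_0(1-p)$. Then
\begin{equation}\label{form}
\sigma\int\kappa\varphi^2\le\int\frac{-\Delta p}p\,\varphi^2\le\int|\nabla\varphi|^2\qquad\mbox{for }\varphi\in C_c^\infty(M).
\end{equation}

Fix $a$, drop it from the notation, and put
\[
\hat F=\chi_1(u)F,\qquad\hat\alpha=\chi_1(u)\alpha+F\nabla(\chi_1(u)),\qquad b=F\cdot(\Delta\chi_1-\lambda\chi_1)(u).
\]
These are supported in $U_2$. By Lemma \ref{functions}, (\ref{hess}) and (\ref{ortho}), we have $\nabla\hat F\approx\hat\alpha$ and $\dv\hat\alpha\approx b$.

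By (\ref{form}), Proposition \ref{solve}(b) applies with $f_0=\sigma(\hat F-b)$ and $E=\overline{U_3}$. Write the solution as $\sigma f$, so that $N=(1+\sigma^2|\nabla f|^2)^{-1/2}$. Then
\begin{equation}\label{W22}
|f|\le C,\qquad\int|\nabla v|^2\le C\delta,\qquad\int v^2|\nabla^2f|^2\le C .
\end{equation}
With $W=N\nabla f$ and $\kappa'=N^2\kappa$, we also have
\begin{equation}\label{eqW}
\dv W=\kappa'(f-\hat F+b)\ \mbox{ on }U_3,\qquad\int_{U_3}N|\nabla f|^2\le-\int\kappa'(f-\hat F+b)f\le C .
\end{equation}
Since $1-N\le\sigma|W|$, it follows that $\int_{U_3}(1-N)^2+\int_{U_3}|\nabla f-W|\le\ep$. Together with $p\approx0$ and (\ref{ortho}), this gives
\[
\int_{U_2}|\kappa'-\eta^2|+\int\kappa'(1-\eta^2)\le\ep .
\]
Test the equation in (\ref{eqW}) with $\eta^2\hat F$, and test $\dv\hat\alpha\approx b$ with $\eta^2(f-\hat F)$. The terms containing $\nabla\eta$ are small, and we find
\[
\int\eta^2\lp W,\hat\alpha\rp\approx-\int\kappa'(f-\hat F+b)\hat F,\qquad
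\int\eta^2\lp W-\hat\alpha,\hat\alpha\rp\approx-\int\kappa'b\,(f-\hat F).
\]
Subtract both from the inequality in (\ref{eqW}), using $\eta^2|W|^2\le N|\nabla f|^2$. The result is
\[
\int_{U_3}\eta^2|W-\hat\alpha|^2+\int\kappa'(f-\hat F)^2\le\ep .
\]
Restoring the index, we obtain
\begin{equation}\label{close}
\int_{U_1}\eta^2\big(|f_a-F_a|+|\nabla f_a-\alpha_a|\big)\le\ep .
\end{equation}

Now put $f=(f_1,\dots,f_J)$ and $w=\eta\prod_av_a\,\theta(|\nabla f_a|^2)$, where the cutoff $\theta$ equals $1$ on $[0,4]$ and vanishes on $[9,\infty)$. The pointwise bounds required of a fibre coordinate hold, and so does the bound on $\int|\nabla w|^2+w^2|\nabla^2f|^2$, by (\ref{W22}). By (\ref{hardy}), (\ref{W22}) and (\ref{close}), we have $\int_{U_1}\eta^2(1-w)\le\ep$.

Finally, $F_a$, $\lp\phi'_a,\phi'_b\rp$ and $\lp\alpha_a,P_i\rp$ are entries of $Q(\Phi)$. On $\mathcal X$ these entries equal $G_a$, $\lp\nabla G_a,\nabla G_b\rp$ and $0$. So the bound on $\int\eta^2\Xi(Q(\Phi))$, together with Lemma \ref{functions}, (\ref{ortho}) and (\ref{close}), gives $\int_{U_1}\eta^2w^2\dist(j(f),\mathcal J)\le\ep$. Thus $(f,w)$ is a fibre coordinate over $B_\rho(x_0)$.
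\end{proof}

\section{Bubbles and the size of the excision}

Theorem \ref{main} would be false with $\Omega=M$. Let $\mathcal G$ be the Green's function of $\R^k\times X$ with a fixed pole. Let $\theta$ be smooth, concave and nondecreasing, with $\theta(s)=s$ for $s\le S$, and constant for $s\ge2S$. Then $\theta(\mathcal G)$ is superharmonic, so the metric
\[
g=\big(1+\delta\,\theta(\mathcal G)\big)^{4/(n-2)}\,\zg
\]
has $R\ge0$. It satisfies (\ref{decay}) with $\tau=k-2$, and its mass is a fixed multiple of $\delta$. As $S\to\infty$, it develops an arbitrarily large region behind a neck of area comparable to $\delta^{(n-1)/(n-2)}$.

This example suggests that, for a fixed distortion in (i), the total area of $\pt\Omega$ can be made of order $m(g)^{(n-1)/(n-2)}$. We have not proved this. The estimate (\ref{hess}) for the Euclidean directions is global and linear in the mass, but our errors in the fibre directions are not summable over the unit balls of $\R^k$. We have also made no attempt to optimize $\gamma$.

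The hypothesis $b_1(X)=0$ was used only to glue the local fibre coordinates. Propositions \ref{base} and \ref{fibre} and Lemma \ref{embed} hold for every closed spin manifold $X$ with a parallel spinor, for instance a circle with the periodic spin structure. For such $X$ they give an almost isometric embedding, with the same area and volume bounds, over each ball of radius $10k$ separately.

\end{document}
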